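# Pushdown and Context-Free Dimensions of Copeland-Erdős Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract**

Writing the elements of an infinite set $A$ of positive integers in base $k$, in increasing order and without separators, produces the *Copeland-Erdős sequence* $\mathrm{CE}_k(A)$. Gu, Lutz, and Moser showed that the zeta-dimensions $\dim_\zeta(A)$ and $\mathrm{Dim}_\zeta(A)$ are lower bounds for the finite-state dimensions $\dim_{\mathrm{FS}}$ and $\mathrm{Dim}_{\mathrm{FS}}$ of this sequence. We prove the same bounds for the following smaller quantities.

- The *pushdown dimensions* $\dim_{\mathrm{PD}}$ and $\mathrm{Dim}_{\mathrm{PD}}$, defined by gamblers with an unbounded stack.

- The *context-free dimensions* $\dim_{\mathrm{CF}}\le\dim_{\mathrm{PD}}$ and $\mathrm{Dim}_{\mathrm{CF}}\le\mathrm{Dim}_{\mathrm{PD}}$, defined here by weighted context-free grammars. These also account for nondeterministic pushdown compressors.

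Our results are as follows.

1. $\dim_{\mathrm{CF}}(\mathrm{CE}_k(A))\ge\dim_\zeta(A)$ and $\mathrm{Dim}_{\mathrm{CF}}(\mathrm{CE}_k(A))\ge\mathrm{Dim}_\zeta(A)$. In particular, the Champernowne sequence and the concatenation of the primes have pushdown dimension 1.

2. Every sequence $S$ satisfies $\dim_{\mathrm{CF}}(S)\ge\frac12\dim_{\mathrm{FS}}(S)$ and $\mathrm{Dim}_{\mathrm{CF}}(S)\ge\frac12\mathrm{Dim}_{\mathrm{FS}}(S)$. This answers a question of Doty and Nichols.

3. Together with the trivial inequalities, these describe exactly the joint range of the zeta, pushdown, and finite-state dimensions of Copeland-Erdős sequences. The range is the same with context-free dimensions in place of pushdown dimensions.

## 1 Introduction

The finite-state dimension $\dim_{\mathrm{FS}}(S)$ [11] and the finite-state strong dimension $\mathrm{Dim}_{\mathrm{FS}}(S)$ [2] measure how much a finite automaton must lose, per symbol, when it bets on a sequence $S$. Both lie in $[0,1]$, and $\dim_{\mathrm{FS}}(S)=1$ exactly when $S$ is Borel normal [17, 4]. Giving the automaton a stack yields the pushdown dimension $\dim_{\mathrm{PD}}(S)$ of Doty and Nichols [12] and its dual $\mathrm{Dim}_{\mathrm{PD}}(S)$. Lower bounds on these are harder to prove, because the gambler may reach each part of $S$ holding an unbounded amount of information about the past. This paper proves sharp bounds of this kind for a classical family of sequences.

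For an infinite set $A\subseteq\mathbb Z^+$ and an integer $k\ge2$, let $\mathrm{CE}_k(A)$ be the concatenation of the base-$k$ expansions of the elements of $A$, taken in increasing order. Champernowne [6] proved in 1933 that $\mathrm{CE}_{10}(\mathbb Z^+)$ is normal. In 1946 Copeland and Erdős [10] proved that $\mathrm{CE}_k(A)$ is normal whenever $A$ has $n^{1-o(1)}$ elements up to $n$, as the primes do. Gu, Lutz, and Moser [14] extended this to sets of every density. In terms of the *lower zeta-dimension* and the *zeta-dimension*

$$\dim_\zeta(A)=\liminf_{n\to\infty}\frac{\log|A\cap\{1,\dots,n\}|}{\log n},\qquad \mathrm{Dim}_\zeta(A)=\limsup_{n\to\infty}\frac{\log|A\cap\{1,\dots,n\}|}{\log n},$$

they proved that

$$\dim_{\mathrm{FS}}(\mathrm{CE}_k(A))\ge\dim_\zeta(A),\qquad \mathrm{Dim}_{\mathrm{FS}}(\mathrm{CE}_k(A))\ge\mathrm{Dim}_\zeta(A),\tag{1.1}$$

and that these four numbers obey no other nontrivial constraint. Later, Kozachinskiy and Shen [15] derived the Copeland-Erdős theorem from the superadditivity of automatic complexity, and Clanin and Rayman [9] studied how the finite-state dimensions change when a polynomial is applied to $A$.

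Several ways of strengthening finite automata make no difference to such questions. For example, Cifuentes, Figueira, Bendersky, and Moroni [8] show that randomness, quantum memory, and counters do not improve the asymptotic predictability of any binary sequence. A stack does make a difference. For each rational $d\in(0,1)$, Doty and Nichols [12] constructed a sequence with finite-state dimension $d$ and pushdown dimension at most $d/2$. They asked whether the ratio can fall below $1/2$, and whether a normal sequence can have pushdown dimension less than 1. Becher, Carton, and Heiber [3] compressed a normal sequence with a nondeterministic pushdown transducer, and Carton and Perifel [5] did so with a deterministic one, over large enough alphabets.

Normality therefore does not settle the pushdown dimension even of Champernowne's sequence. Nor do the lower-bound arguments of [1, 16], which concern sequences assembled from Kolmogorov-random strings.

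We show that a stack cannot break the bounds (1.1). Using weighted context-free grammars, we define dimensions that satisfy

$$\dim_{\mathrm{CF}}(S)\le\dim_{\mathrm{PD}}(S)\le\dim_{\mathrm{FS}}(S),\qquad \mathrm{Dim}_{\mathrm{CF}}(S)\le\mathrm{Dim}_{\mathrm{PD}}(S)\le\mathrm{Dim}_{\mathrm{FS}}(S).\tag{1.2}$$

Our main theorem strengthens (1.1) to

$$\dim_{\mathrm{CF}}(\mathrm{CE}_k(A))\ge\dim_\zeta(A),\qquad \mathrm{Dim}_{\mathrm{CF}}(\mathrm{CE}_k(A))\ge\mathrm{Dim}_\zeta(A).\tag{1.3}$$

It also shows that every sequence $S$ satisfies

$$\dim_{\mathrm{CF}}(S)\ge\tfrac12\dim_{\mathrm{FS}}(S),\qquad \mathrm{Dim}_{\mathrm{CF}}(S)\ge\tfrac12\mathrm{Dim}_{\mathrm{FS}}(S),\tag{1.4}$$

so the ratio found by Doty and Nichols is optimal. Finally, it shows that all values of the zeta, pushdown, and finite-state dimensions allowed by (1.2)–(1.4) and by $0\le\dim\le\mathrm{Dim}\le1$ occur simultaneously. Both parts of the theorem of [14] are special cases.

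It follows that, in every base, the pushdown dimensions of normal sequences fill exactly the interval $[1/2,1]$. We also show that (1.3) survives if the prefix of length $N$ is given its own grammar with $N^{o(1)}$ variables, and that $N^{o(1)}$ cannot be replaced by $N^\varepsilon$. In our examples the context-free and pushdown dimensions coincide. We do not determine whether they can differ.

The proof of (1.1) makes little use of the order in which integers of similar size are listed. For a stack the order matters, since a stack profits from a list in which each string is followed by its reversal. An increasing list is also very redundant, because neighboring terms share their leading digits, and we must show that this redundancy is out of reach. We cut a parse tree into small pieces, each of which links two substrings. The links do not cross, so they join few pairs of terms. Moreover, successive links between two given terms move forward through one term and backward through the other. Consequently at most one of them can join digits that vary at the same rate along the list, and we show that the remaining links are of no use.

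Section 2 fixes notation. Section 3 defines the dimensions and gives the decomposition of parse trees. Section 4 proves the main theorem and its consequences.

## 2 Preliminaries

Fix $k\ge2$ and let $\Sigma=\{0,\dots,k-1\}$. The empty string is $\lambda$, and the reversal of a string $u$ is $u^R$. Positions are numbered from 0, and $w[I]$ is the substring of $w$ occupying an interval $I$ of positions. The base-$k$ expansion of $a\in\mathbb Z^+$ is $\sigma_k(a)$. Thus $\mathrm{CE}_k(A)=\sigma_k(a_1)\sigma_k(a_2)\cdots$ for $A=\{a_1<a_2<\cdots\}$. Logarithms without a subscript are binary.

Let $f:\Sigma^+\to[0,\infty)$. For $E\subseteq\Sigma^N$ we put $f(E)=\sum_{w\in E}f(w)$. The *loss* of $f$ on $w$ is

$$\mathrm{loss}_f(w)=-\log_k f(w),$$

which is $\infty$ if $f(w)=0$. The *lower* and *upper loss rates* of $f$ on $S\in\Sigma^\infty$ are

$$\underline\rho_f(S)=\liminf_{N\to\infty}\frac{\mathrm{loss}_f(S[0..N-1])}{N},\qquad \overline\rho_f(S)=\limsup_{N\to\infty}\frac{\mathrm{loss}_f(S[0..N-1])}{N}.$$

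We use the standard equivalence of pushdown automata and context-free grammars. We also use the fact that a simple outerplanar graph on $n$ vertices has at most $2n$ edges.

## 3 The Eight Dimensions

The two zeta-dimensions were defined above. This section defines the other six and proves a structural lemma about grammars.

**Definition.** A *finite-state gambler* (FSG) is a deterministic finite automaton over $\Sigma$ in which each state carries a *bet*, that is, a rational probability measure on $\Sigma$. A *pushdown gambler* (PDG) [12] is a deterministic pushdown automaton over $\Sigma$ in which each pair consisting of a state and a top stack symbol carries a bet. A PDG may make any number of $\lambda$-moves.

For a gambler $M$, let $f_M(w)$ be the product of the probabilities that $M$ bets on the successive symbols of $w$, with $f_M(w)=0$ if $M$ cannot read all of $w$. Clearly $f_M(\Sigma^N)\le1$.

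**Definition.** For $S\in\Sigma^\infty$,

$$\dim_{\mathrm{FS}}(S)=\inf_M\underline\rho_{f_M}(S),\qquad \mathrm{Dim}_{\mathrm{FS}}(S)=\inf_M\overline\rho_{f_M}(S),$$

where $M$ ranges over FSGs. The same infima over PDGs are $\dim_{\mathrm{PD}}(S)$ and $\mathrm{Dim}_{\mathrm{PD}}(S)$.

The $s$-gale of $M$ is $k^{s|w|}f_M(w)$, so these agree with the usual definitions by success and strong success of $s$-gales [11, 2, 12].

All the gamblers that we construct *bet by blocks*. Given a positive rational probability measure $\varphi$ on $\Sigma^m$, such a gambler remembers the part of the current length-$m$ block read so far and bets the conditional probabilities of $\varphi$. It loses $-\log_k\varphi(z)$ on a complete block $z$, and a bounded amount on an incomplete one. For a PDG, $\varphi$ may depend on the top stack symbol. These gamblers make no $\lambda$-moves, so our results are unaffected by restrictions on such moves.

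**Definition.** A *weighted grammar* $G$ is a context-free grammar over $\Sigma$ with rules of the forms $X\to YZ$ and $X\to a$, together with a nonnegative real weight for each rule and a choice of operation $\oplus\in\{+,\max\}$. The weight of a parse tree is the product of the weights of its rules. The value $f_G(w)$ is the $\oplus$ of the weights of the parse trees of $w$, or 0 if there are none. The grammar is *fair* if $f_G(\Sigma^N)\le k^{o(N)}$.

**Definition.** The *context-free dimension* and *context-free strong dimension* of $S$ are

$$\dim_{\mathrm{CF}}(S)=\inf_G\underline\rho_{f_G}(S),\qquad \mathrm{Dim}_{\mathrm{CF}}(S)=\inf_G\overline\rho_{f_G}(S),$$

where $G$ ranges over fair weighted grammars.

Stochastic grammars in Chomsky normal form are fair, with $\oplus=+$. A context-free language with at most $k^{sN+o(N)}$ strings of length $N$ also gives a fair grammar: use $\oplus=\max$, weight $k^{-s}$ on terminal rules, and weight 1 on binary rules.

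Call a nondeterministic pushdown transducer with output alphabet $\Sigma$ *lossless* if there is a constant $c$ such that each output comes from at most $c$ finite inputs. This includes the information-lossless compressors of [16], with or without endmarkers.

**Observation 3.1.** *Each of the following functions on $\Sigma^+$ equals $f_G$ for some fair grammar $G$.*

1. *The function $f_M$ of a PDG $M$.*
2. *The function $k^{-C(w)}$, where $C(w)$ is the least length of an output of a lossless pushdown transducer on $w$.*

*In particular, (1.2) holds.*

*Proof.* In case 1, make every state accepting, weight a transition that reads $a$ by the bet on $a$, and give $\lambda$-moves weight 1. In case 2, give weight $k^{-j}$ to a transition that writes $j$ symbols. In both cases the function is the largest weight of an accepting computation on $w$.

The nonempty accepting computations, viewed as strings of transitions, form a context-free language. Take a grammar for it in Chomsky normal form, and give the binary rules weight 1. Replace each rule $X\to t$ by $X\to a$, where $a\in\Sigma\cup\{\lambda\}$ is the input read by the transition $t$, and give it the weight of $t$. Now eliminate $\lambda$-rules and unit rules as usual, giving each new rule the largest weight of a derivation that it replaces. These maxima exist because the finitely many weights are at most 1. With $\oplus=\max$, this is the required grammar.

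Fairness is clear in case 1. In case 2, each value $C(w)\le N$ contributes at most $c$ to $f_G(\Sigma^N)$, and the larger values contribute at most 1 in all. $\square$

Our lower bounds rest on comparing $f_G$ with product measures of the following kind.

**Definition.** A *piece* is a pair $(I,J)$ of intervals of positions, not both empty, with $I$ to the left of $J$. These intervals are its *legs*. A *layout* of length $N$ is a set of pieces whose nonempty legs partition $\{0,\dots,N-1\}$ and that do not cross: there are no positions $i<j<i'<j'$ with $i,i'$ in one piece and $j,j'$ in another.

Let $\Pi$ be a set of probability measures, each on some set $\Sigma^i\times\Sigma^j$. A *$\Pi$-product* is a probability measure on $\Sigma^N$ of the form

$$\mu(w)=\prod_{(I,J)}\pi_{I,J}(w[I],w[J]),$$

where $(I,J)$ ranges over a layout and each $\pi_{I,J}\in\Pi$ is a measure on $\Sigma^{|I|}\times\Sigma^{|J|}$.

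The next proof cuts a tree at its critical nodes, a device from parallel tree contraction [13].

**Lemma 3.2.** *Let $G$ be a weighted grammar with $\nu$ variables, let $m\in\mathbb Z^+$, and let $K=2\nu^2m^2$. There is a set $\Pi$ of at most $K$ probability measures, each on some $\Sigma^i\times\Sigma^j$ with $1\le i+j\le m$, with the following property. For each $N\in\mathbb Z^+$, putting $p=4N/m+1$, there is a list $\mathcal M$ of at most $K^{p+1}$ $\Pi$-products, each with at most $p$ pieces, such that*

$$f_G(w)\le f_G(\Sigma^N)\sum_{\mu\in\mathcal M}\mu(w)\qquad\text{for all }w\in\Sigma^N.$$

*Proof.* View a parse tree as a full binary tree whose leaves are the applications of terminal rules. A node whose subtree has $h$ leaves has *rank* $\lceil h/m\rceil$. An internal node is *critical* if both its children have smaller rank than it does.

The ranks of the children of a node of rank $r$ sum to at most $r+1$. A subtree of rank 1 has no critical nodes. We claim that a subtree of rank $r\ge2$ has at most $2r-3$, and argue by induction on the subtree. If its root is not critical, the children have ranks $r$ and 1, and the claim is inherited. If its root is critical, the count is at most $1+2(r+1)-6$ when both children have rank at least 2, and at most $1+\max\{0,2(r-1)-3\}$ otherwise. This proves the claim.

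Cut the tree into *segments*, one for each node $t$ that is the root or a child of a critical node. Let $X$ be the variable at $t$.

- If $t$ has rank 1, its segment is its whole subtree. The segment has *label* $(X,i)$, where $i\le m$ is its number of leaves.
- Otherwise, descend from $t$ through nodes of the same rank to a critical node $t'$, possibly $t$ itself. Let $Y$ be the variable at $t'$. The segment is the partial tree $X\Rightarrow^*uYv$ between $t$ and $t'$, and its label is $(X,Y,|u|,|v|)$. Equality of ranks gives $|u|+|v|<m$. The children of this segment are the segments of the two children of $t'$.

The resulting binary tree of labels is the *skeleton* of the parse tree. If the parse tree has $N$ leaves, the claim shows that its skeleton has at most $p$ nodes. There are at most $K$ labels, and a skeleton is determined by its labels in preorder. Hence at most $K^{p+1}$ skeletons arise.

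A skeleton $\tau$ determines the positions of the leaves of each segment. These positions form a piece, unless there are none. Given two segments, some subtree contains all the leaves of one and no leaves of the other, so the pieces form a layout.

For a label $c$, let $W_c(u,v)$ be the $\oplus$ of the weights of all partial trees $X\Rightarrow^*uYv$ matching $c$. For a label $(X,i)$, use trees $X\Rightarrow^*u$ and put $v=\lambda$. Define

$$f_\tau(w)=\omega_\tau\prod_{(I,J)}W_{c(I,J)}(w[I],w[J]).$$

Here $c(I,J)$ is the label of the piece, and $\omega_\tau$ is the product of the weights of the rules at the critical nodes, which $\tau$ determines.

By distributivity, $f_\tau(w)$ is the $\oplus$ of the weights of the parse trees of $w$ obtained by replacing each node of $\tau$ with a partial tree matching its label. Different replacements give different parse trees. Indeed, $\tau$ fixes the leaf intervals of the nodes where the partial trees are joined, and a parse tree has at most one node with a given leaf interval. Also, every parse tree is obtained in this way from its own skeleton. Thus, on $\Sigma^N$,

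$$f_\tau\le f_G\le\sum_\tau f_\tau.$$

Let $\Pi$ consist of the normalizations of the nonzero functions $W_c$, for labels $c$ with at least one leaf. If $f_\tau\ne0$, then $f_\tau/f_\tau(\Sigma^N)$ is a $\Pi$-product. Since $f_\tau(\Sigma^N)\le f_G(\Sigma^N)$, these products form the required list. $\square$

## 4 Main Theorem

We begin with two combinatorial lemmas. The second part of the first is a variant of the arboricity inequality of Chiba and Nishizeki [7].

**Lemma 4.1.** *Let $H$ be a set of pairs $(i,i')$ with $1\le i\le i'\le n$, containing no two pairs $(i,i')$, $(j,j')$ with $i<j<i'<j'$.*

1. *$|H|\le3n$.*
2. *If each of $\mathcal P$ and $\mathcal Q$ is a family of disjoint intervals in $\{1,\dots,n\}$, then*

$$\sum_{\substack{B\in\mathcal P,\ C\in\mathcal Q\\ H\cap(B\times C)\ne\varnothing}}\min\{|B|,|C|\}\le12n.$$

*Proof.* The pairs with $i<i'$ are the edges of an outerplanar graph, and there are at most $n$ others. This proves part 1.

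For $t\in\mathbb Z^+$, let $b_t$ be the number of intervals of size at least $t$ in $\mathcal P$, plus the corresponding number for $\mathcal Q$. Cutting just before and just after each of these intervals divides their union into at most $2b_t$ cells, each an interval. The pairs of cells joined by $H$ again satisfy the hypothesis of the lemma, so there are at most $6b_t$ of them. Each pair of cells lies in at most one product $B\times C$. Hence at most $6b_t$ terms of the sum are at least $t$. Part 2 follows because $\sum_tb_t\le2n$. $\square$

A *run* is a list of nonempty strings of equal length in strictly increasing lexicographic order. The next lemma says that a grammar must pay about $\log_k n$ for each member of a run of size $n$, just as if the run were unsorted.

**Lemma 4.2.** *There is a constant $C$, depending only on $k$, with the following property. Let $x_1,\dots,x_n$ be a concatenation of runs of sizes $n_1,\dots,n_r$. Let $e_i\ge0$ and $L$ be integers with $|x_i|+e_i\le L$ for all $i$, and let*

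$$E=x_1\Sigma^{e_1}x_2\Sigma^{e_2}\cdots x_n\Sigma^{e_n}\subseteq\Sigma^N.$$

*Then every weighted grammar $G$ with $\nu$ variables satisfies*

$$f_G(E)\le f_G(\Sigma^N)\;k^{Cn\sqrt{L\log(2\nu L)}}\;\prod_{h=1}^rn_h^{-n_h}.\tag{4.1}$$

*Proof.* Let $\kappa=\log(2\nu L)$. If $\kappa>L$, then (4.1) is trivial, since each $n_h\le k^L$. Assume that $\kappa\le L$, and apply Lemma 3.2 with $m=\lceil\sqrt{L\kappa}\,\rceil$. Then

$$\kappa\le m\le L,\qquad \log K=O(\kappa),\qquad p\le5nL/m,\qquad p\kappa=O(nm).$$

The list $\mathcal M$ thus has $k^{O(nm)}$ members. It suffices to show that each $\mu\in\mathcal M$ satisfies

$$\mu(E)\le k^{O(nm)}\prod_hn_h^{-n_h}.\tag{4.2}$$

Fix $\mu$ and its layout. We may assume that $\mu(E)>0$.

*Fragments.* Call the interval of positions occupied by $x_i$ *field $i$*. A *fragment* is a nonempty intersection of a leg with a field. Every fragment begins where a leg or a field begins, so the number $F$ of fragments satisfies $n\le F\le2p+n$. In particular, $F\kappa=O(nm)$.

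For $0\le j\le|x_i|$, let $B(i,j)$ be the set of indices $i'$ in the same run as $i$ such that $x_{i'}$ and $x_i$ have the same first $j$ symbols. Since runs are sorted, for each fixed $j$ the distinct sets $B(i,j)$ are disjoint intervals.

Suppose that a fragment $s$ covers the substring $u_s=x_i[j..j'-1]$. Call $(j,j')$ its *offsets*, and put

$$B_s=B(i,j),\qquad B'_s=B(i,j').$$

The set $B(i,0)$ is the whole run of $i$, and $B(i,|x_i|)=\{i\}$. Telescoping within each field therefore gives

$$\prod_s\frac{|B'_s|}{|B_s|}=\prod_hn_h^{-n_h}.\tag{4.3}$$

*Bad pieces.* Say that a fragment $t$ *dominates* a fragment $s$ if $|B'_t|\ge|B_s|$. This always holds when $t$ lies to the left of $s$ in the same field. A piece is *good* if each of its legs contains at most one fragment and, when the piece has two fragments, one of them dominates the other. Otherwise it is *bad*. We claim that at most $4n$ pieces are bad.

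A leg with two or more fragments contains the first position of a field, so at most $n$ pieces have such a leg. Now consider the pieces with exactly one fragment in each leg, and let $H$ be the set of pairs $(i,i')$ of fields that they join. Since pieces do not cross, Lemma 4.1 applies to $H$. It is enough to show that each pair in $H$ is joined by at most one bad piece of this kind.

If $i=i'$, the left fragment dominates the right one, so there is no such piece. Let $i<i'$, and suppose that two bad pieces have fragments $s_1,t_1$ and $s_2,t_2$, with $s_1$ to the left of $s_2$ in field $i$. Since the pieces do not cross, $t_2$ is to the left of $t_1$ in field $i'$. Using position for the weak inequalities and badness for the strict ones, we get

$$|B_{s_2}|\le|B'_{s_1}|<|B_{t_1}|\le|B'_{t_2}|<|B_{s_2}|.$$

This contradiction proves the claim.

*Assigning probabilities.* We attach a number $q_s$ to each fragment.

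- If $s$ is in a bad piece, let $q_s=k^{-|u_s|}$.
- If $s$ is the only fragment of a good piece, let $q_s$ be the $\mu$-probability that the positions of $s$ hold $u_s$.
- If a good piece has two fragments, name them $t$ and $s$ so that $t$ dominates $s$. Let $q_t$ be the $\mu$-probability that $t$ holds $u_t$. Let $q_s$ be the conditional probability that $s$ holds $u_s$, given that $t$ holds $u_t$. We call $s$ *conditional* and $t$ its *partner*.

The pieces are independent under $\mu$, and each has at most $m$ positions. Bounding the contribution of a bad piece by 1, we obtain

$$\mu(E)\le k^{4nm}\prod_sq_s.\tag{4.4}$$

*Types.* The *type* of a fragment in a bad piece is its pair of offsets. The type of a fragment $s$ in a good piece records:

- the measure in $\Pi$ attached to the piece;
- the offsets of each fragment of the piece, and its location within the legs;
- which of these fragments is $s$, and whether $s$ is conditional.

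The number $T$ of types is at most $K(2L)^{O(1)}$, so $\log T=O(\kappa)$. A field contains at most one fragment of each type. We claim that, for each type,

$$\sum_{s\text{ of this type}}q_s\frac{|B_s|}{|B'_s|}\le12n.\tag{4.5}$$

Consider first a group of fragments of one type that share a set $B_s=B$ and satisfy $q_s=q(u_s)$ for a single probability measure $q$. Those with a given content $u$ share a set $B'_s=B'$. They lie in distinct fields indexed by $B'$, so there are at most $|B'|$ of them. The group therefore contributes at most $|B|\sum_uq(u)=|B|$ to the sum.

If the type is not conditional, group its fragments by $B_s$. The type determines the measure $q$, and the sets $B_s$ are disjoint, so the sum is at most $n$.

If the type is conditional, group its fragments by the pair $(B_s,B'_t)$, where $t$ is the partner of $s$. The type and $B'_t$ determine $u_t$, and hence the conditional measure $q$. By domination, each group contributes at most

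$$|B_s|=\min\{|B_s|,|B'_t|\}.$$

The sets $B_s$ range over a family of disjoint intervals, and so do the sets $B'_t$. The fields of $s$ and $t$, in an order fixed by the type, form a pair in $H$. Part 2 of Lemma 4.1 now gives (4.5).

Finally, by (4.5), the inequality of arithmetic and geometric means, and $F\ge n$,

$$\prod_sq_s\frac{|B_s|}{|B'_s|}\le\left(\frac{12nT}{F}\right)^F\le(12T)^F=k^{O(nm)}.$$

Together with (4.3) and (4.4), this proves (4.2). $\square$

We can now prove the main result.

**Theorem 4.3** (main theorem). *Let $k\ge2$.*

1. *Every infinite set $A\subseteq\mathbb Z^+$ satisfies*

$$\dim_{\mathrm{PD}}(\mathrm{CE}_k(A))\ge\dim_{\mathrm{CF}}(\mathrm{CE}_k(A))\ge\dim_\zeta(A),$$

$$\mathrm{Dim}_{\mathrm{PD}}(\mathrm{CE}_k(A))\ge\mathrm{Dim}_{\mathrm{CF}}(\mathrm{CE}_k(A))\ge\mathrm{Dim}_\zeta(A).$$

2. *Every $S\in\Sigma^\infty$ satisfies*

$$\dim_{\mathrm{CF}}(S)\ge\tfrac12\dim_{\mathrm{FS}}(S),\qquad \mathrm{Dim}_{\mathrm{CF}}(S)\ge\tfrac12\mathrm{Dim}_{\mathrm{FS}}(S).$$

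3. *Suppose that $\alpha\le\beta$, $\eta\le\theta$, and $\gamma\le\delta$ are numbers in $[0,1]$ with*

$$\max\{\alpha,\gamma/2\}\le\eta\le\gamma,\qquad \max\{\beta,\delta/2\}\le\theta\le\delta.\tag{4.6}$$

*Then there is an infinite set $A\subseteq\mathbb Z^+$ such that, for $S=\mathrm{CE}_k(A)$,*

$$\begin{aligned}
\dim_\zeta(A)&=\alpha,&\dim_{\mathrm{CF}}(S)=\dim_{\mathrm{PD}}(S)&=\eta,&\dim_{\mathrm{FS}}(S)&=\gamma,\\
\mathrm{Dim}_\zeta(A)&=\beta,&\mathrm{Dim}_{\mathrm{CF}}(S)=\mathrm{Dim}_{\mathrm{PD}}(S)&=\theta,&\mathrm{Dim}_{\mathrm{FS}}(S)&=\delta.
\end{aligned}$$

*Proof.* **Part 1.** The left inequalities are part of (1.2). Let $A=\{a_1<a_2<\cdots\}$, let $G$ be a fair grammar, and write $f=f_G$. Fairness makes the loss rates of $f$ nonnegative, so only positive zeta-dimensions need attention.

Let $0<t<\dim_\zeta(A)$. For all large $n$ we have $n\ge a_n^t$, and hence

$$|\sigma_k(a_n)|\le1+\frac{\log_kn}{t}.\tag{4.7}$$

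Write a long prefix of $\mathrm{CE}_k(A)$ as $w=\sigma_k(a_1)\cdots\sigma_k(a_n)u$, where $u$ is a proper prefix of $\sigma_k(a_{n+1})$. By (4.7), its length $N$ is at most $(1+o(1))(n\log_kn)/t$.

Apply Lemma 4.2 with $x_i=\sigma_k(a_i)$, with one run for each length, with $e_n=|u|$ and all other $e_i=0$, and with $L=2|\sigma_k(a_{n+1})|=O(\log n)$. There are at most $L$ runs, so convexity gives $\sum_hn_h\log_kn_h\ge n\log_k(n/L)$. Since $w\in E$ and $G$ is fair,

$$\mathrm{loss}_f(w)\ge n\log_kn-O\!\left(n\sqrt{\log n\,\log\log n}\right)-o(N)\ge(t-o(1))N.$$

Thus $\underline\rho_f(\mathrm{CE}_k(A))\ge t$.

Now let $0<t<\mathrm{Dim}_\zeta(A)$. There are infinitely many $a$ for which $n=|A\cap\{1,\dots,a\}|$ exceeds $a^t$, and then $n>a_n^t$. So (4.7) holds for infinitely many $n$. For these $n$ the same calculation applies with $u=\lambda$ and $L=|\sigma_k(a_n)|$, and it gives $\overline\rho_f(\mathrm{CE}_k(A))\ge t$. Since $G$ and $t$ were arbitrary, part 1 follows.

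**Part 2.** Let $G$ be a fair grammar with $\nu$ variables, let $m\ge2$, and take $K$ and $\Pi$ from Lemma 3.2. We build an FSG that treats the two legs of each piece separately.

Write $\pi'$ and $\pi''$ for the two marginals of $\pi\in\Pi$, extended by zero to all strings. For $u\in\Sigma^+$ put

$$q(u)=\frac1{4K}\sum_{\pi\in\Pi}\bigl(\pi'(u)+\pi''(u)\bigr),$$

so that $\sum_uq(u)\le1/2$. Let $q^*(z)$ be the sum of $q(u_1)\cdots q(u_j)$ over all factorizations $z=u_1\cdots u_j$ into nonempty strings, with $q^*(\lambda)=1$. Then $\sum_zq^*(z)\le2$. For $z\in\Sigma^{m^2}$ put

$$\psi(z)=\sum_{\substack{z=yz'y'\\|y|,|y'|<m}}q^*(z').$$

The total mass of $\psi$ is at most $2k^{2m}$. Hence there is a positive rational probability measure $\varphi$ on $\Sigma^{m^2}$ with $\varphi\ge\psi/(3k^{2m})$. Let $M$ be the FSG that bets by blocks according to $\varphi$.

Let $w\in\Sigma^N$ with $f_G(w)>0$. By Lemma 3.2, some $\Pi$-product $\mu$ with at most $p=4N/m+1$ pieces satisfies

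$$f_G(w)\le f_G(\Sigma^N)K^{p+1}\mu(w).$$

Its nonempty legs cut $w$ into at most $2p$ factors $u_j$, each of length at most $m$. Since $\pi(u,v)^2\le\pi'(u)\pi''(v)$,

$$\prod_jq(u_j)\ge(4K)^{-2p}\mu(w)^2.$$

Each complete block $z$ of $w$ consists of whole factors, apart from fewer than $m$ symbols at each end. Since $q\le1$, the product of $\psi(z)$ over the complete blocks is at least $\prod_jq(u_j)$. There are at most $N/m^2$ complete blocks. Combining these estimates with fairness gives

$$\mathrm{loss}_{f_M}(w)\le2\,\mathrm{loss}_{f_G}(w)+O\!\left(\frac{\log(2\nu m)}{m}\right)N+o(N),$$

with an absolute constant in the $O$-term. This also holds, trivially, if $f_G(w)=0$. Apply it to the prefixes of $S$, take lower and upper limits, and then let $m\to\infty$. We get $\dim_{\mathrm{FS}}(S)\le2\underline\rho_{f_G}(S)$ and $\mathrm{Dim}_{\mathrm{FS}}(S)\le2\overline\rho_{f_G}(S)$, which proves part 2.

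**Part 3.** Each element of $A$ will consist of a counter, a random string, a mirror image of some of the preceding digits, and a string of zeros. The counter sets the density of $A$. A stack must pay for the counter and the random string, and a finite automaton must also pay for the mirror image.

*The construction.* For $j\in\mathbb Z^+$, let $\omega_j=\sin^2(\log\log(j+1))$ and

$$(x_j,y_j,z_j)=(1-\omega_j)(\alpha,\eta,\gamma)+\omega_j(\beta,\theta,\delta).$$

By (4.6) and convexity,

$$0\le x_j\le y_j\le z_j\le\min\{1,2y_j\}.\tag{4.8}$$

These parameters *vary slowly*: for each fixed $\varepsilon>0$, their oscillation on $\varepsilon\ell\le j\le\ell$ tends to 0 as $\ell\to\infty$.

Let $g(j)$ be the largest power of 2 not exceeding $\sqrt j$, and let $\Lambda=\{j: g(j)\text{ divides }j\}$. The successor of $j$ in $\Lambda$ is $j+g(j)$, and $\Lambda$ has $\Theta(\sqrt\ell)$ elements up to $\ell$. Along $\Lambda$, as along $\mathbb Z^+$, the coordinates of $(x_j,y_j,z_j)$ have lower limits $\alpha,\eta,\gamma$ and upper limits $\beta,\theta,\delta$.

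Put $c_j=\max_{i\le j}\lfloor(i-1)x_i\rfloor$. For $j\in\Lambda$, let

- $b_j$ be the least multiple of $g(j)$ that is at least $\max\{c_j+1,\,jy_j\}$;
- $d_j$ be the greatest multiple of $g(j)$ that is at most $\min\{b_j,\,j-b_j,\,j(z_j-y_j)\}$.

Then $c_j$ is nondecreasing, $c_j<b_j\le j$, $0\le d_j\le b_j$, and $b_j+d_j\le j$. By slow variation and (4.8),

$$c_j=jx_j+o(j),\qquad b_j=jy_j+o(j),\qquad b_j+d_j=jz_j+o(j).\tag{4.9}$$

For each $j\in\Lambda$ and each *counter* $v\in\Sigma^{c_j}$, choose a *tail* $t\in\Sigma^{b_j-c_j-1}$ uniformly at random, all choices being independent. Let $u=1vt$, and let $\tilde u$ be the reversal of the last $d_j$ symbols of $u$. Put into $A$ the integer with expansion

$$u\,\tilde u\,0^{\,j-b_j-d_j}.$$

We call these $k^{c_j}$ integers *stage $j$*. They appear in the order of their counters. We show that $A$ almost surely has the required dimensions.

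*The zeta-dimensions.* Suppose that $a$ has $j\ge2$ digits, and let $j'$ be the largest element of $\Lambda$ below $j$. Then

$$k^{c_{j'}}\le|A\cap\{1,\dots,a\}|\le jk^{c_j}.$$

Hence $\log|A\cap\{1,\dots,a\}|/\log a=x_j+o(1)$. This gives $\dim_\zeta(A)=\alpha$ and $\mathrm{Dim}_\zeta(A)=\beta$.

*Prefixes.* Let $w=S[0..N-1]$. Let $n$ be the number of complete expansions in $w$, let $\ell_i=|\sigma_k(a_i)|$, and let $\ell=\ell_{n+1}$. These numbers do not depend on the tails. As $N$ grows, $\ell$ runs through all large elements of $\Lambda$.

For fixed small $\varepsilon>0$, the stages below $\varepsilon\ell$ form an $O(\sqrt\varepsilon)$ fraction of the completed stages. Stage sizes are nondecreasing, so only $O(\sqrt\varepsilon\,n)$ of the lengths $\ell_1,\dots,\ell_n$ are below $\varepsilon\ell$. Slow variation and (4.9) now give

$$N=\Theta(n\ell),\qquad \sum_{i\le n}b_{\ell_i}=(y_\ell+o(1))N,\qquad \sum_{i\le n}(b_{\ell_i}+d_{\ell_i})=(z_\ell+o(1))N.\tag{4.10}$$

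Since the stage before $\ell$ is complete, we also have

$$\log_kn\ge c_\ell-o(\ell).\tag{4.11}$$

*Upper bounds.* Let $m$ be a power of 2. From some stage on, $j$, $b_j$, and $d_j$ are all multiples of $m$. Our gamblers bet uniformly until that stage begins, and then bet by blocks of length $m$.

The FSG uses the average of the uniform measure and the point mass at $0^m$. It loses at most $m+1$ on any block and at most 1 on $0^m$. By (4.10), its loss on $w$ is at most $(z_\ell+1/m+o(1))N$. Letting $m\to\infty$ gives $\dim_{\mathrm{FS}}(S)\le\gamma$ and $\mathrm{Dim}_{\mathrm{FS}}(S)\le\delta$.

The PDG uses a block version of the cancellation rule of Carton and Perifel [5]. Its stack symbols are blocks, and its bottom symbol is $0^m$. When the top symbol is $Z$, it bets by the average of the uniform measure, the point mass at $0^m$, and the point mass at $Z^R$. After reading a block $X$, it leaves the stack alone if $X=0^m$. Otherwise it pops if $X=Z^R$ and pushes $X$ if $X\ne Z^R$. It loses at most $m+2$ on a block that it pushes and at most 2 on any other block.

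No stack symbol ever lies directly above its own reversal. It follows that reading a nonzero block $X$ and then $X^R$ restores the stack and makes exactly one push, whether $X$ itself causes a push or a pop. By induction, reading any $h$ blocks and then the reversal of their concatenation restores the stack and makes at most $h$ pushes. So an element of stage $j$ causes at most $(b_j-d_j)/m+d_j/m=b_j/m$ pushes. By (4.10), the loss on $w$ is at most $(y_\ell+2/m+o(1))N$. Hence $\dim_{\mathrm{PD}}(S)\le\eta$ and $\mathrm{Dim}_{\mathrm{PD}}(S)\le\theta$.

*The context-free lower bounds.* Fix a fair grammar $G$. Apply Lemma 4.2 to the strings $1v$ that begin the $n$ complete expansions in $w$. Leave all other positions free, use one run for each stage, and take $L=2\ell$. The resulting set $E$ does not depend on the tails and always contains $w$.

A complete stage $j$ contributes $k^{c_j}c_j$ to $\sum_hn_h\log_kn_h$. If $n'>0$ elements of stage $\ell$ are complete, they contribute $n'\log_kn'$. By (4.11), this falls short of $n'c_\ell$ by

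$$n'(c_\ell-\log_kn)+n'\log_k(n/n')\le o(n\ell)+O(n)=o(N).$$

The error term in (4.1) is $O(n\sqrt{\ell\log\ell})=o(N)$. Therefore

$$f_G(E)\le k^{-\sum_{i\le n}c_{\ell_i}+o(N)}.$$

The string $w$ determines the first $n$ tails, so it equals any given member of $E$ with probability at most $k^{-\sum_{i\le n}(b_{\ell_i}-c_{\ell_i}-1)}$. By (4.10), the expected value of $f_G(w)$ is then at most $k^{-(y_\ell-o(1))N}$. The probability that $f_G(w)$ exceeds $N^2$ times this bound is at most $N^{-2}$. By the Borel-Cantelli lemma, almost surely

$$\mathrm{loss}_{f_G}(w)\ge(y_\ell-o(1))N.\tag{4.12}$$

Almost surely (4.12) holds for all of the countably many fair grammars with rational weights. It then holds for every fair grammar. Indeed, rounding each weight down to a rational within a factor $k^{-\varepsilon}$ preserves fairness and increases the loss by at most $2\varepsilon N$, since a parse tree uses $2N-1$ rules. Thus $\dim_{\mathrm{CF}}(S)\ge\eta$ and $\mathrm{Dim}_{\mathrm{CF}}(S)\ge\theta$.

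*The finite-state lower bounds.* Here we use a counting argument like that of [14]. Fix an FSG $M$ with state set $Q$ and a rational $\varepsilon>0$. For an element of stage $j$, consider two strings: $u$ without its first symbol, and $\tilde u$ without its last symbol, if it has one. If the counter is chosen uniformly, each of these is uniformly distributed among the strings of its length. Call the element *cheap* if, for one of these two strings $s$, the gambler $M$ started in some state loses less than $|s|-\varepsilon j$ on $s$.

From a given state, $M$ loses less than $h-\varepsilon j$ on at most $k^{h-\varepsilon j}$ strings of length $h$. So the expected number of cheap elements in stage $j$ is at most $2|Q|k^{c_j-\varepsilon j}$. By Markov's inequality and the Borel-Cantelli lemma, almost surely every large stage $j$ has at most $k^{c_j-\varepsilon j/2}$ cheap elements.

The cheap elements with lengths in $[\varepsilon\ell,\ell]$ then number at most $\ell k^{c_\ell-\varepsilon^2\ell/2}$, which is $o(n)$ by (4.11). The elements shorter than $\varepsilon\ell$ occupy $O(\varepsilon N)$ positions. The loss of an FSG is a sum of nonnegative losses on individual symbols, so (4.10) gives

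$$\mathrm{loss}_{f_M}(w)\ge(z_\ell-O(\varepsilon)-o(1))N.$$

There are countably many pairs $(M,\varepsilon)$. Hence almost surely $\dim_{\mathrm{FS}}(S)\ge\gamma$ and $\mathrm{Dim}_{\mathrm{FS}}(S)\ge\delta$. With the upper bounds and (1.2), this completes the proof. $\square$

Taking $\eta=\gamma$ and $\theta=\delta$ in part 3 recovers the tightness theorem of [14]. Part 1 gives the following strengthening of the Copeland-Erdős theorem.

**Corollary 4.4.** *Let $\dim_\zeta(A)=1$, as holds when $A$ is $\mathbb Z^+$ or the set of primes. Then $\mathrm{CE}_k(A)$ has pushdown dimension 1. Every lossless pushdown transducer, deterministic or not, writes at least $(1-o(1))N$ symbols on its prefix of length $N$. For $s<1$, a context-free language with $O(k^{sN})$ strings of length $N$ contains only finitely many of its prefixes.*

*Proof.* Part 1 gives $\dim_{\mathrm{CF}}(\mathrm{CE}_k(A))=1$. Apply this to the fair grammars that Section 3 associates with gamblers, transducers, and languages. $\square$

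**Corollary 4.5.** *For every $k\ge2$, the set of pushdown dimensions of normal sequences over $\Sigma$ is $[1/2,1]$.*

*Proof.* A sequence is normal exactly when its finite-state dimension is 1 [17, 4]. Use part 2 and (1.2) for one inclusion. For the other, use part 3 with $\alpha=\beta=0$, $\eta=\theta$, and $\gamma=\delta=1$. $\square$

Lastly, since Lemma 4.2 is uniform in the grammar, it determines how fast the grammar may grow before part 1 fails.

**Corollary 4.6.** *For each $N$, let $G_N$ be a weighted grammar with $N^{o(1)}$ variables and $f_{G_N}(\Sigma^N)\le k^{o(N)}$. Put $f(w)=f_{G_{|w|}}(w)$. Then every infinite $A\subseteq\mathbb Z^+$ satisfies*

$$\underline\rho_f(\mathrm{CE}_k(A))\ge\dim_\zeta(A),\qquad \overline\rho_f(\mathrm{CE}_k(A))\ge\mathrm{Dim}_\zeta(A).$$

*For each $\varepsilon\in(0,1)$, both inequalities can fail if $N^\varepsilon$ variables are allowed for large $N$.*

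*Proof.* At the lengths used in the proof of part 1, we have $L=O(\log n)$ and $N=O(n\log n)$. Hence $\log(2\nu L)=o(\log n)$, the error term in (4.1) is $o(n\log n)$, and that proof applies unchanged.

For the last assertion, take $A=\mathbb Z^+$. Let $L$ be the length of the last integer begun in the prefix of length $N$, so that $k^L=O(N)$, and let $h=\lfloor\varepsilon L/2\rfloor$. An FSG with $O(L^2k^h)$ states can keep track of the length of the current integer, the position within it, its $h$ leading digits (all its digits, if it is shorter), and whether its later digits have so far all been $k-1$. At the end of an integer, this determines the length and the $h$ leading digits of the next one.

Let the gambler bet everything on those digits and bet uniformly on the rest. All but $o(N)$ positions lie in integers of length $(1-o(1))L$, so it loses $(1-\varepsilon/2+o(1))N$. An FSG with $\nu$ states is simulated by a weighted grammar with $\nu+k$ variables, and here $\nu+k\le N^\varepsilon$ for large $N$. $\square$
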